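\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\dphi}{\delta\phi}
\newcommand{\Kb}{\bar K}
\newcommand{\BR}{{\cal B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{THE STANDARD MODEL PHASE SHIFT IN $B\to\phi K_S$\\ FROM A $U$-SPIN TRIANGLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The comparison of the $CP$ asymmetries in $B\to\psi K_S$ and $B\to\phi K_S$ is limited by a Standard Model phase shift $\dphi$, which so far has been either bounded by flavor symmetry or estimated in factorization. We show that it can be measured. In the $U$-spin limit the $B^0\to\phi K_S$ amplitude closes a triangle with those of two decays to $CP$ eigenstates, $B_s\to\phi K_S$ and $B^0\to K^*K_S\to K_SK_S\pi^0$. No topology is neglected, and the $\omega$--$\phi$ mixing angle is arbitrary. We also find the exact region of $CP$ asymmetries allowed by the branching ratios alone. With existing data the same technique gives $-0.20<S_{\phi K_S}-\sin2\beta<0.19$ in the symmetry limit, without dynamical assumptions.
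\end{abstract}

\section{Introduction}

Grossman and Worah~\cite{GW} proposed to look for new decay amplitudes by comparing modes that measure the same phase in the Standard Model. Their most sensitive test is $|\phi(B\to\psi K_S)-\phi(B\to\phi K_S)|<0.05$. The number rests on an assumption, namely that the matrix element multiplying $V_{ub}^*V_{us}$ is less than twice the one multiplying $V_{cb}^*V_{cs}$. The shift in $\psi K_S$ has since been estimated to be below $0.006$~\cite{FNW}, so the issue is the shift $\dphi$ in $\phi K_S$.

Later work took two directions. One is flavor $SU(3)$, which bounds $\Delta S=S_{\phi K_S}-\sin2\beta$ by a sum of square roots of $b\to d$ rates~\cite{GIW,GLNQ,Raz}. The best such bound that we know of is $|\Delta S|<0.38$~\cite{BaBar06}. Charged modes give $0.11$~\cite{BaBar07}, but only if a cancellation is assumed not to occur~\cite{GLNQ}. The other direction is factorization, which gives $\dphi\approx0.015$~\cite{Beneke,FGV}. Fleischer, Groot and Vos~\cite{FGV} recently suggested $B_s\to\phi K_S$ as a control channel. They noted that it is not the $U$-spin partner of $B^0\to\phi K_S$, and could only argue that the two sets of hadronic parameters should be comparable.

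Here we identify the missing piece as the amplitude of one observable decay. Our main result is:
\begin{itemize}
\item In the $U$-spin limit $\dphi$ is fixed, up to discrete ambiguities, by the rate of $B^0\to\phi K_S$ and the time-dependent rates of $B_s\to\phi K_S$ and $B^0\to K^*(892)K_S\to K_SK_S\pi^0$.
\end{itemize}
We also give the best possible bound from the rates alone.

Several ingredients are known. The linear relation (\ref{tri}) below is implicit in the decompositions of Refs.~\cite{Raz,SS}; Raz mentions relations involving $B_s$ modes without listing them. Control by a single $U$-spin partner is due to Fleischer~\cite{Fl99}. The region allowed by a single ratio of rates was found in Ref.~\cite{GGR}, and a minimal $b\to d$ penguin rate was derived in Ref.~\cite{FR}. Fixing a phase by closing a triangle goes back to Ref.~\cite{GL}. To our knowledge the role of $K_SK_S\pi^0$, the resulting determination of $\dphi$, and the allowed region (\ref{region}) are new.

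\section{The Effects of the $V_{ub}$ Amplitude}

Let $c$ and $u$ be the hadronic matrix elements that multiply $V_{cb}^*V_{cq}$ and $V_{ub}^*V_{uq}$. Define $v=R_bu$, with $R_b=|V_{ub}V_{ud}/V_{cb}V_{cd}|$, and $\epsilon=|V_{us}/V_{ud}|^2$. A given pair $(c,v)$ yields the $b\to s$ amplitudes $A,\bar A$ and the $b\to d$ amplitudes $D,\bar D$,
\begin{equation}\label{amps}
\begin{aligned}
A&=c+\epsilon e^{i\gamma}v, & D&=-\sqrt\epsilon\,(c-e^{i\gamma}v),\\
\bar A&=c+\epsilon e^{-i\gamma}v,\qquad & \bar D&=-\sqrt\epsilon\,(c-e^{-i\gamma}v).
\end{aligned}
\end{equation}
We drop CKM corrections of relative order $\lambda^4$ and $CP$ violation in $K$ and $B$ mixing, and we treat resonances as narrow. The $CP$ averaged rates are
\[
a=\tfrac12(|A|^2+|\bar A|^2),\qquad d=\tfrac12(|D|^2+|\bar D|^2).
\]
Symbols without a subscript refer to $B^0\to\phi K^0$. Its observables are given by
\begin{equation}\label{obs}
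|A|^2=a(1+C),\quad |\bar A|^2=a(1-C),\quad 2\dphi=\arg(A/\bar A),
\end{equation}
and $S_{\phi K_S}=\sqrt{1-C^2}\,\sin(2\beta+2\dphi)$. Here $2\beta$ stands for the mixing phase, which may include new physics.

\medskip
$(a)$ {\it The amplitude relation.}
Since $d$ and $s$ have the same charge, the operators multiplying each CKM factor form a $U$-spin doublet, electroweak penguins included. The pair $(B^0,B_s)$ is also a doublet. A spectator $q_i$ together with a transition $\bar b\to\bar q_j$ therefore transforms as the $2\times2$ matrix unit $E=E_{ij}$, with $i,j\in\{d,s\}$. It contains only $U=0$ and $U=1$.

We describe the final mesons by the matrices $V,P$ of their $q_i\bar q_j$ components, so that $K^0$ and $K^{*0}$ are $E_{ds}$, while $\Kb^0$ and $\Kb^{*0}$ are $E_{sd}$. Let $P$ be a neutral kaon. The triplet part of $V$ couples with it once to $U=1$ and once to $U=0$. Each singlet part of $V$, such as $u\bar u$ or $d\bar d+s\bar s$, couples with it once to $U=1$. The general matrix element is thus
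\begin{equation}\label{WE}
M=t\,\Tr\big([V^\dagger,P^\dagger]E\big)+t_0\Tr(V^\dagger P^\dagger)\Tr E+\sigma(V)\Tr(P^\dagger E),
\end{equation}
where $\sigma(V)$ depends only on the singlet components of $V$. The constants $t$, $t_0$ and $\sigma(\phi)$ are arbitrary, and are independent for $M=c$ and $M=v$.

As in Refs.~\cite{GLNQ,Raz}, we take the physical $\phi$ to be a fixed superposition of flavor states. Let $k$ be its $s\bar s$ coefficient minus its $d\bar d$ coefficient. Ideal mixing gives $k=1$, and a $3^\circ$ departure from it changes $k$ by about $4\%$. Using $[\phi,E_{sd}]=kE_{sd}$, $[\phi,E_{ds}]=-kE_{ds}$ and $[E_{ds},E_{sd}]=E_{dd}-E_{ss}$, we find
\begin{equation}\label{list}
\begin{aligned}
M(B^0\to\phi K^0)&=\sigma(\phi)+kt,\\
M_s\equiv M(B_s\to\phi\Kb^0)&=\sigma(\phi)-kt,\\
M_1\equiv M(B^0\to\Kb^{*0}K^0)=M(B_s\to K^{*0}\Kb^0)&=t_0+t,\\
M_2\equiv M(B^0\to K^{*0}\Kb^0)=M(B_s\to\Kb^{*0}K^0)&=t_0-t.
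\end{aligned}
\end{equation}
With $M_K\equiv M_1-M_2$ it follows that
\begin{equation}\label{tri}
c=c_s+k\,c_K,\qquad v=v_s+k\,v_K .
\end{equation}
The $u\bar u$ component of the $\phi$, and the tree amplitude that it brings in, are contained in $\sigma(\phi)$. They are therefore fully accounted for by $B_s\to\phi\Kb^0$. That mode alone cannot constrain $\dphi$ by symmetry, since $t$ can be varied at fixed $M_s$.

\medskip
$(b)$ {\it The third side is observable.}
In the basis used above, charge conjugation acts as $|q_i\bar q_j\rangle\to\pm|q_j\bar q_i\rangle$. The upper sign holds for pseudoscalars and the lower sign for vectors, as is required by $C(\pi^0)=+1$ and $C(\rho^0)=-1$. Including the intrinsic parity, the $CP$ even states are
\[
K_S=\frac{K^0-\Kb^0}{\sqrt2},\qquad K^*_S=\frac{K^{*0}+\Kb^{*0}}{\sqrt2}.
\]
A $P$-wave $K_S\pi^0$ pair is $CP$ even, so it comes from $K^*_S$ only. Hence
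\begin{equation}\label{KSKS}
M(B^0\to K^*_SK_S)=\tfrac12(M_1-M_2)=\tfrac12M_K .
\end{equation}
As a check, $K_SK_S\pi^0$ has $C=+1$, and so has the combination $\Kb^{*0}K^0-K^{*0}\Kb^0$. The orthogonal combination has $C=-1$ and feeds $K_SK_L\pi^0$.

Like $\phi K_S$, the state $K_S^*K_S$ is $CP$ odd. Using $\BR(K^*_S\to K_S\pi^0)=1/3$, and measuring rates in units of branching ratio, we have
\begin{equation}\label{rates}
\begin{aligned}
a&=2\BR(B^0\to\phi K_S), & d_K&=12\,\BR(B^0\to K^*K_S\to K_SK_S\pi^0),\\
d_s&=2\BR(B_s\to\phi K_S),\quad & a_K&=12\,\BR(B_s\to K^*K_S\to K_SK_S\pi^0).
\end{aligned}
\end{equation}
Differences in lifetime and phase space are counted as $U$-spin breaking.

\medskip
$(c)$ {\it Determination of $\dphi$.}
For each control mode $i=s,K$, the time-dependent rate gives $d_i$ and $\lambda_i=-e^{-i\phi_q}\bar D_i/D_i$. Here $\phi_q$ is the mixing phase measured in $b\to c\bar cs$ decays of the same meson. For the $B_s$ the width difference gives the sign of $\re\lambda_s$. For the $B^0$ the sign of $\re\lambda_K$ is a discrete ambiguity; the two choices in general predict different values of $a_K$.

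Thus $(D_i,\bar D_i)$ is known up to a common phase. Inverting Eq.~(\ref{amps}) gives
\begin{equation}\label{inv}
c_i=\frac{e^{-i\gamma}D_i-e^{i\gamma}\bar D_i}{2i\sqrt\epsilon\,\sin\gamma},\qquad
v_i=\frac{D_i-\bar D_i}{2i\sqrt\epsilon\,\sin\gamma}.
\end{equation}
From these we form $A_i$, $\bar A_i$ and $a_i$. Only the relative phase $\theta$ of the two control modes is still unknown. By Eq.~(\ref{tri}) it obeys
\begin{equation}\label{close}
a(1+C)=|A_s+ke^{i\theta}A_K|^2,\qquad a(1-C)=|\bar A_s+ke^{i\theta}\bar A_K|^2 .
\end{equation}
Both equations are linear in $(\cos\theta,\sin\theta)$. Their average is
\begin{equation}\label{theta}
a=a_s+k^2a_K+k\re\!\big[e^{i\theta}(A_s^*A_K+\bar A_s^*\bar A_K)\big].
\end{equation}
It leaves at most two values of $\theta$, unless the coefficient of $e^{i\theta}$ vanishes. A measurement of $C$ selects one of them, provided the phases of $A_K/A_s$ and $\bar A_K/\bar A_s$ differ modulo $\pi$. Then
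\begin{equation}\label{result}
\dphi_{SM}=\frac12\arg\frac{A_s+ke^{i\theta}A_K}{\bar A_s+ke^{i\theta}\bar A_K}.
\end{equation}
This holds to all orders in $v/c$, and $S_{\phi K_S}$ is not an input.

The content of the result is easiest to see in terms of $w=v/c$. To first order $\dphi=\epsilon\sin\gamma\re w$, and Eq.~(\ref{tri}) reads
\begin{equation}\label{bary}
w=w_s+\mu\,(w_K-w_s),\qquad \mu=\frac{kc_K}{c},\qquad
\re\mu=\frac{|c|^2+k^2|c_K|^2-|c_s|^2}{2|c|^2}.
\end{equation}
The ratios $w_s$ and $w_K$ come from $CP$ asymmetries alone. Rates enter only through $\mu$, which multiplies their difference. The approximation $w\approx w_s$ of Ref.~\cite{FGV} amounts to dropping the second term. That term need not be small: the two penguin amplitudes of $B\to VP$ decays are usually found to have opposite signs~\cite{Chiang}, which suggests $\mu\approx2$.

\medskip
$(d)$ {\it The region allowed by rates alone.}
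Define $N>0$, $\delta_0$ and $R$ by
\begin{equation}\label{defs}
Ne^{2i\delta_0}=1+\epsilon e^{2i\gamma},\qquad R=\frac{1+\epsilon-N}{1+\epsilon+N}.
\end{equation}
For $\epsilon=0.0533$ and $\gamma=65^\circ$ one has $\delta_0=0.021$ and $R=0.0429$. For any pair $(c,v)$ introduce
\[
Z=\tfrac12(e^{-i\delta_0}A+e^{i\delta_0}\bar A),\qquad
W=\tfrac12(e^{-i\delta_0}A-e^{i\delta_0}\bar A),
\]
with moduli $z=|Z|$ and $h=|W|$. The map $(c,v)\to(Z,W)$ is linear and invertible.

Eq.~(\ref{amps}) gives $\sqrt\epsilon D=A-(1+\epsilon)c$ and $2ic\sin\gamma=e^{i\gamma}\bar A-e^{-i\gamma}A$. Therefore
\[
2i\sqrt\epsilon\,\sin\gamma\,D=e^{i\gamma}\big[Ne^{-2i\delta_0}A-(1+\epsilon)\bar A\big].
\]
Since $(1+\epsilon)^2-N^2=4\epsilon\sin^2\gamma$, we have $1+\epsilon\mp N=2\sqrt\epsilon\,\sin\gamma\,R^{\pm1/2}$. Inserting $A=e^{i\delta_0}(Z+W)$ and $\bar A=e^{-i\delta_0}(Z-W)$, and repeating the steps for $\bar D$, we obtain
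\[
D=ie^{i(\gamma-\delta_0)}\Big(\sqrt R\,Z-\frac W{\sqrt R}\Big),\qquad
\bar D=-ie^{-i(\gamma-\delta_0)}\Big(\sqrt R\,Z+\frac W{\sqrt R}\Big).
\]
Both rates are thus diagonal in the new variables:
\begin{equation}\label{diag}
a=z^2+h^2,\qquad d=Rz^2+\frac{h^2}R,\qquad h^2=\frac{R\,(d-Ra)}{1-R^2}.
\end{equation}
The part $Ra$ of a $b\to d$ rate is unavoidable, and only the excess over it contributes to $h$.

For $\phi K_S$ we have $z^2-h^2=\re(e^{-2i\delta_0}A\bar A^*)$, or
\begin{equation}\label{cap}
\sqrt{1-C^2}\,\cos2(\dphi-\delta_0)=\cos2\chi,\qquad \sin\chi\equiv h/\sqrt a .
\end{equation}
Consider the unit vector $(\sqrt{1-C^2}\cos2\dphi,\ \sqrt{1-C^2}\sin2\dphi,\ C)$. It lies on a circle of angular radius $2\chi$ about the point $\dphi=\delta_0$, $C=0$. The relative phase of $W$ and $Z$ takes it around the whole circle. Since $S_{\phi K_S}$ is its projection on a fixed equatorial direction, for $2\chi<\min(2\beta+2\delta_0,\ \pi/2-2\beta-2\delta_0)$ we get
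\begin{equation}\label{range}
|\dphi-\delta_0|\le\chi,\quad |C|\le\sin2\chi,\quad
|\arcsin S_{\phi K_S}-2\beta-2\delta_0|\le2\chi .
\end{equation}

Suppose now that the four rates (\ref{rates}) are known. Then $h_K$ and $z_K$ follow from Eq.~(\ref{diag}). We claim that a point $(\dphi,C)$, with $h$ given by Eq.~(\ref{cap}) and $z=\sqrt{a-h^2}$, is compatible with $U$-spin \emph{if and only if}
\begin{equation}\label{region}
R(z-kz_K)^2+\frac{(h-kh_K)^2}R\;\le\;d_s\;\le\;R(z+kz_K)^2+\frac{(h+kh_K)^2}R .
\end{equation}
To prove this, write Eq.~(\ref{tri}) as $Z_s=Z-kZ_K$ and $W_s=W-kW_K$. By Eq.~(\ref{list}) there is no other constraint on these amplitudes. The rates $a_K$ and $d_K$ do not depend on the phases of $Z_K$ and $W_K$. As these two phases vary, $z_s$ fills the interval $[\,|z-kz_K|,\,z+kz_K]$, and $h_s$ independently fills $[\,|h-kh_K|,\,h+kh_K]$. Hence $d_s=Rz_s^2+h_s^2/R$ fills exactly the interval (\ref{region}). No stronger $U$-spin bound can follow from these four rates.

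The gain over earlier bounds comes from applying the triangle inequality to $W$ instead of $D$. The parameter $\hat\xi=\sqrt{\epsilon d/a}$ of Refs.~\cite{GLNQ,Raz}, in its $CP$ averaged form, can never fall below $\sqrt{\epsilon R}=0.048$. The region (\ref{region}), in contrast, can shrink to a point. For example, let $k^2a_K=4a$, $d_K=Ra_K$ and $d_s=Ra$, which corresponds to $\mu=2$. Adding the $b\to d$ amplitudes in modulus gives $d\le9Ra$, and hence only $\sin\chi\le0.12$. On the other hand $h_K=0$ and $(z-2\sqrt a)^2\ge a$, so Eq.~(\ref{region}) forces $\chi=0$.

There is also a version that needs no neutral pion. Let $d_\Sigma$ and $a_\Sigma$ be the summed $K^{*0}\Kb^0+\Kb^{*0}K^0$ rates of the $B^0$ and the $B_s$, both measured in $K_SK^\pm\pi^\mp$. Then $h_\Sigma^2\equiv h_1^2+h_2^2=R(d_\Sigma-Ra_\Sigma)/(1-R^2)$. Since $h_K\le\sqrt2\,h_\Sigma$ and $h_s\le\sqrt{Rd_s}$,
\begin{equation}\label{charged}
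\sin\chi\le\frac{\sqrt2\,k\,h_\Sigma+\sqrt{Rd_s}}{\sqrt a}.
\end{equation}

\begin{table}[t]
\caption{The modes used in this paper. Limits are at 90\% CL. The $K^*K$ sums are from Ref.~\cite{LHCb15} and the other numbers from Ref.~\cite{PDG}. The two modes that close the triangle have not been measured.}
\vspace{0.3cm}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Mode & Transition & Rate & $\BR\times10^{6}$\\
\hline
$B^0\to\phi K^0$ & $b\to s$ & $a$ & $7.3\pm0.7$\\
$B_s\to\phi\Kb^0$ & $b\to d$ & $d_s$ & --\\
$B^0\to K^*K_S\to K_SK_S\pi^0$ & $b\to d$ & $d_K/12$ & --\\
$B^0\to K^{*0}\Kb^0+\Kb^{*0}K^0$ & $b\to d$ & $d_\Sigma$ & $<0.96$\\
$B_s\to K^{*0}\Kb^0+\Kb^{*0}K^0$ & $b\to s$ & $a_\Sigma$ & $16.4\pm4.1$\\
$B^0\to\phi\pi^0$ & $b\to d$ & $d_{\pi}$ & $<0.15$\\
$B^0\to\phi\eta,\ \phi\eta'$ & $b\to d$ & $d_\eta,\ d_{\eta'}$ & $<0.5$ each\\
\hline
\end{tabular}
\end{table}

\medskip
$(e)$ {\it Present data.}
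LHCb has now observed $B_s\to K_SK^+K^-$~\cite{LHCb26}, but no value of $d_s$ is available~\cite{FGV}. We can nevertheless apply Eq.~(\ref{diag}) to Eq.~(77) of Ref.~\cite{Raz}. For ideal mixing it states that, for both $M=c$ and $M=v$,
\[
M(\phi K^0)=M_1-\sqrt{\tfrac12}\,M(\phi\pi^0)+\sqrt{\tfrac32}\,\big[\cos\vartheta\,M(\phi\eta)-\sin\vartheta\,M(\phi\eta')\big],
\]
where all modes are $B^0$ decays and $\vartheta=20^\circ$ is the $\eta$--$\eta'$ angle. The same relation holds for $W$. We use $h_1\le h_\Sigma$ for the first term and $h_i\le\sqrt{Rd_i}$ for the others. With the limits and central values of Table~1, in units of $10^{-3}$ for the amplitudes,
\begin{equation}\label{num}
\sin\chi\le\frac{0.207\,(0.507+0.274+0.814+0.296)}{2.70}=0.145 .
\end{equation}
For $\sin2\beta=0.71$, Eq.~(\ref{range}) then gives
\begin{equation}\label{now}
|\dphi-0.02|<0.15,\qquad -0.20<\Delta S<0.19 .
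\end{equation}

Putting limits and central values into a bound is the prescription of Ref.~\cite{Raz}, and it does not define a confidence level. Lowering both measured rates by $1.28$ standard deviations gives $\sin\chi\le0.17$ and $|\Delta S|\le0.24$. Part of the improvement over the published $0.38$ is due to newer data. With the inputs of Eq.~(\ref{num}), the linearized method of Ref.~\cite{GLNQ} gives $0.26$. The remaining gain comes mainly from the $B_s$ rate, which accounts for $0.70\times10^{-6}$ of the $0.96\times10^{-6}$ allowed for $d_\Sigma$.

\medskip
$(f)$ {\it $U$-spin breaking.}
All of the above holds in the symmetry limit. Bounds from rates alone feel the breaking through a square root. Near $d=Ra$, a relative error $\eta$ in $d/a$ moves $h/\sqrt a$ by about $R\sqrt\eta$, which is $0.02$ for $\eta=0.3$.

The triangle is better protected. Following Ref.~\cite{DMV}, write $u=c+g$. The penguin operators cancel in $g$, leaving only the difference of the up and charm current--current operators. With $y=g/c$ we have, to first order,
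\[
\dphi=\beta_s(1+\re y),\qquad \beta_s=\epsilon R_b\sin\gamma\approx0.018 .
\]
The term $\beta_s$ does not rely on any symmetry.

Let the true matrix elements obey $c=c_s+kc_K+r_c$ and $g=g_s+kg_K+r_g$. We define the size $\eta$ of the breaking by
\[
|r_c|\le\eta\,(|c_s|+k|c_K|),\qquad |r_g|\le\eta\,(|g_s|+k|g_K|).
\]
Set $L=(|c_s|+k|c_K|)/|c|$ and $\bar y=\max(|y_s|,|y_K|)$. The identity
\[
c\,(y-y_s)=kc_K(y_K-y_s)+r_g-y_sr_c
\]
and its counterpart for $y-y_K$ imply
\begin{equation}\label{annuli}
\begin{aligned}
\Big|\,|y-y_s|-k|c_K/c|\,|y_K-y_s|\,\Big|&\le2\eta L\bar y,\\
\Big|\,|y-y_K|-|c_s/c|\,|y_K-y_s|\,\Big|&\le2\eta L\bar y .
\end{aligned}
\end{equation}
For $\eta=0$ these are two circles, which meet at the two solutions of Eq.~(\ref{theta}). Breaking widens each circle into an annulus. The overlap of the annuli is elongated if the triangle is nearly flat, but in all cases $|g|\le(1+\eta)(|g_s|+k|g_K|)$, so that
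\begin{equation}\label{crude}
|\dphi-\beta_s|\le(1+\eta)\,\beta_sL\bar y .
\end{equation}
Apart from $\eta$, every quantity that sets these limits is measurable.

As an illustration only, take $\eta=0.3$, $L$ between 1 and 3, and $\bar y=0.4$, as suggested by Ref.~\cite{FGV}. The half-width of the annuli then corresponds to $0.004$--$0.013$ in $\dphi$, and Eq.~(\ref{crude}) gives $0.009$--$0.03$.

Further $b\to d$ modes cannot remove the term linear in $\eta$. Inserting the strange mass on the antiquark leaving the weak vertex is an allowed first-order effect. It can rescale $g$ in all $b\to s$ decays while leaving every $b\to d$ amplitude unchanged.

\section{Conclusions}

The Standard Model correction to the $CP$ asymmetry in $B\to\phi K_S$ can be taken from data. In the $U$-spin limit the assumed inequality of Ref.~\cite{GW} is replaced by the equality
\begin{equation}
\phi(B\to\phi K_S)-\beta=\frac12\arg\frac{A_s+ke^{i\theta}A_K}{\bar A_s+ke^{i\theta}\bar A_K},
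\end{equation}
with $\theta$ fixed by Eq.~(\ref{close}). If only rates are available, the complete answer is Eq.~(\ref{region}), and a simple consequence of it is
\begin{equation}
\big|\sin\big(\phi(B\to\phi K_S)-\beta-\delta_0\big)\big|\le\frac{kh_K+\sqrt{Rd_s}}{\sqrt a}
\end{equation}
for $\chi<\pi/4$. Neither relation uses factorization, the neglect of annihilation, or ideal mixing. The triangle also applies to $\omega K_S$ and $\rho^0K_S$, with $k=-1/\sqrt2$ and $k=+1/\sqrt2$, the corresponding $B_s$ modes, and the same $K_SK_S\pi^0$ side.

Today's data give only Eq.~(\ref{now}). This improves on the published bounds that make no dynamical assumption, but it is still weaker than the assumed $0.05$. Going below that value calls for $B_s\to\phi K_S$ and for the $K^*$ band of $B^0\to K_SK_S\pi^0$. The latter has a branching ratio of roughly $10^{-7}$ if $\mu\approx2$, so it will need very large data samples. Once both are measured, a violation of the equality beyond the range (\ref{annuli}) would point to a new $\Delta B=1$ amplitude, unless $U$-spin is broken unexpectedly strongly.

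\end{document}
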